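\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Lin}{\mathsf{Lin}}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\EM}{EM}
\DeclareMathOperator{\rk}{rk}

\title{Countably accessible categories with directed colimits\\ satisfy the L\"owenheim--Skolem theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

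\maketitle

\begin{abstract}
We show in ZFC that a large $\aleph_1$-accessible category with directed colimits has an object of each sufficiently large size, where size is measured by presentability rank.
No underlying set functor is assumed, and the morphisms need not be monic.
This answers the $\aleph_1$-accessible case of a question of Beke--Rosick\'y.
For an arbitrary index of accessibility, we obtain the same answer from either the eventual singular cardinal hypothesis or a large enough Ramsey cardinal.
\end{abstract}

\section{Introduction}

By the L\"owenheim--Skolem theorem, a first-order theory with an infinite model has models of all sufficiently large cardinalities.
For structures with infinitary operations, this is false as stated.
For instance, an infinite-dimensional Banach space of density $\mu$ has exactly $\mu^{\aleph_0}$ points, so by K\H{o}nig's theorem its cardinality never has countable cofinality.
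In this example the remedy is to count a dense subset instead of the whole space.
One would like to know how generally such a remedy is available.

The theory of accessible categories (see \cite{MP}, \cite{AR}) makes this question precise without choosing a signature or an underlying set.
An object has \defn{size} $\lambda$ if the least regular $\theta$ for which it is $\theta$-presentable is $\lambda^+$.
For large $\lambda$, this recovers the cardinality of a first-order structure and the density of a Banach space.
Beke and Rosick\'y call an accessible category \defn{LS-accessible} if it has objects of all sufficiently large sizes.
They raised the question of whether every large accessible category with directed colimits is LS-accessible; see \cite[before Example~4.14]{BR}, and also \cite[\S2]{LR}.

The following cases are known from \cite[4.7, 4.12]{BR} and \cite[\S2]{LR}.

\begin{theorem}[Beke--Rosick\'y, Lieberman--Rosick\'y]
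\label{thm:known}
A large accessible category with directed colimits is LS-accessible, provided that
\begin{enumerate}
\item[(a)] it has products, or has coproducts; or
\item[(b)] it has a faithful functor to $\Set$ which preserves directed colimits; or
\item[(c)] all of its morphisms are monic.
\end{enumerate}
\end{theorem}

Case (b) includes all finitely accessible categories.
Further results were obtained by Lieberman, Rosick\'y and Vasey \cite{LRV19}, \cite{LRV20}.
In particular, assuming that the singular cardinal hypothesis holds above some cardinal (ESCH), they showed that a large accessible category has objects of every size of high enough cofinality.

Our main theorem settles the question for all $\aleph_1$-accessible categories, with no additional hypothesis on the category or on the universe of sets.

\begin{theorem}[Theorem~\ref{thm:main}]
\label{thm:intro-main}
Let $\K$ be a large $\aleph_1$-accessible category with directed colimits, and let $\nu \ge \aleph_0$ bound the number of morphisms in a skeleton of its $\aleph_1$-presentable objects.
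Then $\K$ has an object of size $\lambda$ for every cardinal $\lambda > \nu^{\aleph_0}$.
\end{theorem}

The two usual methods both break down in this setting.
Cases (b) and (c) of Theorem~\ref{thm:known} are proved by constructing an \defn{Ehrenfeucht--Mostowski functor}, meaning a faithful, directed-colimit-preserving functor from the category $\Lin$ of linear orders and order embeddings.
A category as in Theorem~\ref{thm:intro-main} need not have one, since a directed colimit of monomorphisms may collapse to a point (Example~\ref{ex:wo}).
The results under ESCH are proved by counting elements.
But an object of size $\mu$ may have $\mu^{\aleph_0}$ elements, so counting cannot distinguish it from an object of size $\lambda$ when $\mu < \lambda \le \mu^{\aleph_0}$.
Relative to large cardinals, this may happen for a proper class of singular $\lambda$ \cite{FW}.

We show that the failure of the first method produces an invariant which repairs the second.
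If the Ehrenfeucht--Mostowski construction always collapses, then the finite attempts to carry it out inside a given object form a well-founded forest.
Using Morley's method from \cite{Mor}, we show that these forests reach arbitrarily large ranks.
On the other hand, in an object of size $\mu$ every node has rank below $\mu^+$, even though there may be $\mu^{\aleph_0}$ nodes.
This last step is an adaptation of the Kunen--Martin theorem on well-founded Suslin relations \cite[2G.2]{Mos}, in which countable supports supply the Suslin representation.

The same proof shows that a category with few objects does have Ehrenfeucht--Mostowski models.

\begin{corollary}[Corollary~\ref{thm:few}]
Let $\K, \nu$ be as in Theorem~\ref{thm:intro-main}.
If for some $\lambda = \lambda^{\aleph_0} > \nu^{\aleph_0}$ there are at most $\lambda$ isomorphism types of objects of size $\lambda$, then $\K$ has an Ehrenfeucht--Mostowski functor.
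\end{corollary}

Section~\ref{sec:other} contains shorter arguments which apply to every index of accessibility.

\begin{corollary}[Proposition~\ref{thm:regular} and Corollary~\ref{thm:general}]
Every large accessible category with directed colimits has objects of all sufficiently large regular sizes.
If ESCH holds, or if there is a proper class of Ramsey cardinals, then every such category is LS-accessible.
\end{corollary}

So the full question of Beke and Rosick\'y has a positive answer under either hypothesis.
We do not decide it in ZFC alone: singular sizes in categories which are not $\aleph_1$-accessible remain open.

\section{Preliminaries}
\label{sec:prelim}

We work in ZFC, and refer to \cite{AR} for accessible categories and to \cite{Jech} for set theory.
Categories are locally small.
A category is \defn{large} if it has a proper class of pairwise non-isomorphic objects.

Let $\theta$ be an infinite regular cardinal.
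An object $M$ of a category $\K$ is \defn{$\theta$-presentable} if $\K(M,-)$ preserves $\theta$-directed colimits.
This remains true when $\theta$ is increased.
A colimit of $\theta$-presentable objects, indexed by a poset of cardinality $<\theta$, is $\theta$-presentable \cite[1.16]{AR}.

The category $\K$ is \defn{$\kappa$-accessible} if it has $\kappa$-directed colimits, and has a set of $\kappa$-presentable objects of which every object is a $\kappa$-directed colimit.
In that case the $\kappa$-presentable objects have a small skeleton $\A$, the restricted Yoneda functor $\K \to \Set^{\A^{\mathrm{op}}}$ is fully faithful, and each comma category $\A/M$ is filtered \cite[2.2, 2.8]{AR}.
If $\K$ also has all directed colimits, then it is $\theta$-accessible for every regular $\theta \ge \kappa$ \cite[4.1]{BR}.

A \defn{forest} is a set of nodes divided into levels $n < \omega$, in which each node of level $n+1$ has one \defn{parent}, of level $n$.
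The nodes of level $0$ are the \defn{roots}.
A forest is \defn{well-founded} if it has no infinite branch.
Each node $t$ then has an ordinal \defn{rank}
\[
\rk(t) := \sup \{\rk(t') + 1 \mid t' \text{ is a child of } t\}.
\]
A map between well-founded forests which takes children to children does not decrease ranks.
If a well-founded forest has at most $\mu \ge \aleph_0$ nodes, then its ranks are bounded below $\mu^+$.

We use the Erd\H{o}s--Rado theorem \cite[9.6]{Jech} in the form $\beth_m(\chi)^+ \to (\chi^+)^{m+1}_\chi$, for $m < \omega$ and $\chi$ infinite.

\section{Categories with directed colimits}

Fix an uncountable regular $\kappa$ and a large $\kappa$-accessible category $\K$ with directed colimits.
Let $\A$ be a skeleton of its $\kappa$-presentable objects, and let $\nu$ be an infinite cardinal such that $\A$ has at most $\nu$ morphisms.
We will specialize to $\kappa = \aleph_1$ in Section~\ref{sec:forests}.

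\subsection{Supports of morphisms}

As in Shelah's presentation theorem for abstract elementary classes, it is convenient to index diagrams by finite sets.
Write $\Fin(X)$ for the poset of nonempty finite subsets of $X$.

\begin{definition}
A \defn{system} on a nonempty set $X$ is a functor $D : \Fin(X) \to \A$.
For nonempty $Y \subseteq X$, we write $D|Y$ for its restriction to $\Fin(Y)$, and $D_Y$ for the colimit of $D|Y$ in $\K$.
We choose colimits so that $D_Y$ and its colimit cocone depend only on the functor $D|Y$.
All canonical morphisms $D_Y \to D_Z$, for $Y \subseteq Z$, are denoted by $\iota$.

A morphism $B \to D_X$ is \defn{supported on} $Y$ if it factors through $\iota : D_Y \to D_X$.
\end{definition}

The functor $Y \mapsto D_Y$ takes directed unions to colimits, because $\Fin$ preserves directed unions.

\begin{remark}
\label{rmk:reindex}
Let $D$ be a system on $X$, and let $z : N \to X$ be a function with $N$ nonempty.
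Then $s \mapsto D(z[s])$ is a system $z^*D$ on $N$, and there is a canonical morphism
\[
z_* : (z^*D)_N \longrightarrow D_X.
\]
The map $s \mapsto z[s]$ is a monotone surjection $\Fin(N) \to \Fin(z[N])$ of directed posets, hence is a final functor.
So $z_*$ is an isomorphism $(z^*D)_N \cong D_{z[N]}$ followed by $\iota$.
For nonempty $N' \subseteq N$, we have $(z|N')^*D = (z^*D)|N'$, and these isomorphisms commute with $\iota$.
In particular, $(z|N')_* = z_* \iota$.
\end{remark}

\begin{lemma}
\label{thm:supp}
Let $\theta \ge \kappa$ be regular, and let $D$ be a system on $X$.
\begin{enumerate}
\item[(a)] Every morphism from a $\theta$-presentable object to $D_X$ is supported on a set of cardinality $<\theta$.
\item[(b)] If $|X| < \theta$, then $D_X$ is $\theta$-presentable.
Conversely, every $\theta$-presentable object is a retract of the colimit of a system on a set of cardinality $<\theta$.
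\item[(c)] If $|X| \le \mu$ with $\mu$ infinite, then $|\K(A,D_X)| \le \nu \cdot \mu^{<\kappa}$ for all $A \in \A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $D_X$ is the $\theta$-directed colimit of the $D_Y$ with $|Y| < \theta$.

The first half of (b) holds because $|\Fin(X)| < \theta$.
For the converse, write the given object $M$ as the colimit of a directed diagram $(A_i)_{i \in I}$ in $\A$.
By recursion on $|s|$, choose a monotone map $p : \Fin(I) \to I$ with $p(\{i\}) = i$.
Then $E(s) := A_{p(s)}$ is a system on $I$ with $E_I \cong M$.
By (a), the identity of $E_I$ is supported on some $Y$ with $|Y| < \theta$, so $M$ is a retract of $E_Y$.

For (c), each morphism $A \to D_X$ is supported on one of the at most $\mu^{<\kappa}$ sets $Y$ with $|Y| < \kappa$.
By (b), each such $D_Y$ is isomorphic to an object of $\A$, so receives at most $\nu$ morphisms from $A$.
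\end{proof}

Call a system $D$ on $X$ \defn{separated} if the objects $D(\{x\})$ are all equal, and the colimit injections $e_x : D(\{x\}) \to D_X$ are pairwise distinct.
Every restriction of a separated system is separated.

\begin{lemma}
\label{thm:separated}
Every nonempty set $X$ carries a separated system.
\end{lemma}
\begin{proof}
There are $A \in \A$ and $M \in \K$ with $|\K(A,M)| \ge |X|$.
Otherwise the restricted Yoneda functor would take values in a set of isomorphism types of presheaves, and $\K$ would not be large.
Choose distinct morphisms $a_x : A \to M$ for $x \in X$.

Define a functor $\Fin(X) \to \A/M$ by recursion on $|s|$.
Send $\{x\}$ to $a_x$.
For $|s| \ge 2$, use that $\A/M$ is filtered to choose a cocone on the finite diagram already defined on the nonempty proper subsets of $s$.
The result is a system $D$ together with a morphism $d : D_X \to M$ such that $de_x = a_x$.
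Hence the $e_x$ are distinct.
\end{proof}

\subsection{Blueprints}

The following is the Ehrenfeucht--Mostowski construction, in a categorical form like that of \cite[3.4.1]{MP}.

\begin{definition}
A \defn{blueprint} is a functor $\Phi$ to $\A$ from the category of nonzero finite ordinals and strictly increasing maps.
For a nonempty linear order $I$, it determines a system $\Phi^I$ on $I$, with $\Phi^I(s) := \Phi(|s|)$.
An inclusion $t \subseteq s$ is sent to $\Phi(f)$, where $f : |t| \to |s|$ lists the positions in $s$ of the elements of $t$.

We write $\EM(I)$ for the colimit of $\Phi^I$, and say that $\Phi$ \defn{separates} $I$ if $\Phi^I$ is separated.
\end{definition}

There is only a set of blueprints.
An order embedding $f : I \to J$ satisfies $f^*\Phi^J = \Phi^I$, so induces a morphism $\EM(f) := f_*$ with $\EM(f)e_i = e_{f(i)}$.
This makes $\EM$ a directed-colimit-preserving functor on nonempty linear orders.

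\begin{remark}
\label{rmk:local}
If $\Phi$ separates $J$, then it separates every nonempty order which embeds in $J$.
Conversely, if $\Phi$ separates all nonempty suborders of $J$ of cardinality $<\kappa$, then it separates $J$.
Indeed, since $\Phi(1)$ is $\kappa$-presentable, an equation $e_i = e_j$ in $\EM(J)$ already holds in $\EM(I)$ for some such suborder $I$.
\end{remark}

The next argument is the one used in \cite[4.4, 4.6]{BR}.

\begin{lemma}
\label{thm:em-size}
If $\lambda \ge \kappa$ is a cardinal and $\Phi$ separates the ordinal $\lambda$, then $\EM(\lambda)$ has size $\lambda$.
\end{lemma}
\begin{proof}
By Lemma~\ref{thm:supp}(b), $\EM(\lambda)$ is $\lambda^+$-presentable.
Suppose it is $\theta$-presentable for a regular $\theta \le \lambda$; we may take $\theta \ge \kappa$.
Then its identity is supported on some $J \subseteq \lambda$ with $|J| < \lambda$, so $\iota : \EM(J) \to \EM(\lambda)$ is a split epimorphism.

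Pick $i \in \lambda \setminus J$.
Let $f : \lambda \to \lambda$ be the embedding $\xi \mapsto 2 \cdot \xi$, and let $g$ be the embedding which agrees with $f$ except that $g(i) = 2 \cdot i + 1$.
Since $f, g$ agree on $J$, we have $\EM(f)\iota = \EM(g)\iota$, whence $\EM(f) = \EM(g)$.
Composing with $e_i$ gives $e_{2 \cdot i} = e_{2 \cdot i+1}$, a contradiction.
\end{proof}

We will extract blueprints from systems as follows.
Let $D$ be a system on an ordinal $\theta$.
The \defn{pattern} of $s \in \Fin(\theta)$ is the system $z^*D$ on the finite ordinal $|s|$, where $z$ is the increasing enumeration of $s$.
There are at most $\nu$ systems on finite ordinals.

\begin{lemma}
\label{thm:extract}
For each $m \ge 1$, let $P^m$ be a system on $m$.
Call a nonempty $H \subseteq \theta$ homogeneous if every $s \in \Fin(H)$ has pattern $P^{|s|}$.
If there are homogeneous sets of every nonzero finite cardinality, then there is a blueprint $\Phi$ such that $D|H = \Phi^H$ for all homogeneous $H$.
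\end{lemma}
\begin{proof}
Put $\Phi(m) := P^m(m)$.
For $f : k \to m$, let $\Phi(f)$ be the value of $P^m$ on the inclusion $f[k] \subseteq m$.
If $t \subseteq s$ are nonempty finite subsets of a homogeneous set, and $f$ lists the positions of $t$ in $s$, then
\[
D(t) = \Phi(|t|), \qquad D(s) = \Phi(|s|), \qquad D(t \subseteq s) = \Phi(f).
\]
Every composable pair of strictly increasing maps arises in this way from a chain of subsets of a finite homogeneous set.
So $\Phi$ is a functor because $D$ is, and the displayed equations say that $D|H = \Phi^H$.
\end{proof}

\subsection{Forests of approximations}
\label{sec:forests}

For the rest of this section, let $\kappa = \aleph_1$.
Call a blueprint \defn{degenerate} if it does not separate $\mathbb{Q}$.
Every countable linear order embeds in $\mathbb{Q}$, so by Remark~\ref{rmk:local}, a nondegenerate blueprint separates all nonempty linear orders.

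Enumerate $\mathbb{Q}$ without repetition as $q_0, q_1, \dotsc$, and let $Q_n := \{q_0, \dotsc, q_{n+1}\}$.
Given a blueprint $\Phi$, put $B_n := \Phi^{\mathbb{Q}}(Q_n) = \Phi(n+2)$.
Then $\EM(\mathbb{Q})$ is the colimit of the chain
\[
B_0 \xrightarrow{\;b_0\;} B_1 \xrightarrow{\;b_1\;} B_2 \xrightarrow{\;b_2\;} \dotsb
\]
induced by the inclusions $Q_n \subseteq Q_{n+1}$.
Let $u_n, v_n : \Phi(1) \to B_n$ be induced by $\{q_0\} \subseteq Q_n$ and $\{q_1\} \subseteq Q_n$.

\begin{definition}
For $M \in \K$, the forest $T_\Phi(M)$ has as nodes of level $n$ the morphisms $g : B_n \to M$ such that $gu_n \ne gv_n$.
(We regard the levels as disjoint.)
The parent of a node $g$ of level $n+1$ is $gb_n$.
\end{definition}

\begin{remark}
\label{rmk:forest}
If $\Phi$ is degenerate, then every $T_\Phi(M)$ is well-founded.
Indeed, an infinite branch induces a morphism $\EM(\mathbb{Q}) \to M$ which witnesses $e_{q_0} \ne e_{q_1}$.
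The automorphisms of $\mathbb{Q}$ act transitively on two-element subsets, so it would follow that $\Phi$ separates $\mathbb{Q}$.

Composition with a monomorphism $M \to M'$ gives a map $T_\Phi(M) \to T_\Phi(M')$ preserving levels and parents.
So if $M$ is a retract of $M'$ and $T_\Phi(M)$ has a root of rank $\ge \alpha$, then so does $T_\Phi(M')$.
\end{remark}

Call a degenerate $\Phi$ \defn{unbounded} if for every ordinal $\alpha$, some $T_\Phi(M)$ has a root of rank $\ge \alpha$.

\begin{proposition}
\label{thm:dichotomy}
There is a blueprint which is either nondegenerate, or degenerate and unbounded.
\end{proposition}

The proof uses the combinatorial core of Morley's omitting types theorem \cite{Mor}, which we reprove in the form needed.

\begin{lemma}
\label{thm:morley}
For every set $C$ there is an infinite cardinal $\theta$ with the following property.
For every $c : \Fin(\theta) \to C$, there are $c_1, c_2, \dotsc \in C$ such that $\theta$ has subsets $H$ of every nonzero finite cardinality with $c(s) = c_{|s|}$ for all $s \in \Fin(H)$.
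\end{lemma}
\begin{proof}
Let $\rho := |C| + \aleph_0$ and $\theta := \beth_{\rho^+}$.
Call $(c_1, \dotsc, c_m)$ good if for each $\delta < \rho^+$ there is $H \subseteq \theta$ with $|H| \ge \beth_\delta$, whose $k$-element subsets have color $c_k$ for all $1 \le k \le m$.
The empty sequence is good, so it suffices to extend each good sequence by one term.

For $\rho \le \delta < \rho^+$, take a witness $H$ of cardinality at least $\beth_{\delta+\omega}$.
By the Erd\H{o}s--Rado theorem with $\chi = \beth_\delta$, it has a subset of cardinality at least $\beth_\delta$ whose $(m+1)$-element subsets all have one color.
Since $|C| \le \rho$, some color occurs for cofinally many $\delta < \rho^+$.
Let $c_{m+1}$ be that color.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{thm:dichotomy}]
Suppose that every blueprint is degenerate and none is unbounded.
The rank of a node is at most that of its root, and there is only a set of blueprints.
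So there is an ordinal $\alpha$ greater than the rank of every node of every $T_\Phi(M)$.

Let $C$ be the set of pairs $(P,r)$, where $P$ is a system on a nonzero finite ordinal and $r$ is a function from the set of blueprints to $\alpha+1$.
Take $\theta$ from Lemma~\ref{thm:morley}, and a separated system $D$ on $\theta$ from Lemma~\ref{thm:separated}.
Let $M := D_\theta$, with colimit injections $d_s : D(s) \to M$.
Color $s \in \Fin(\theta)$ by $(P_s, r_s)$, where $P_s$ is the pattern of $s$, and
\[
r_s(\Phi) :=
\begin{cases}
\rk(d_s) & \text{if $|s| \ge 2$ and $d_s$ is a node of level $|s|-2$ of $T_\Phi(M)$}, \\
\alpha & \text{otherwise}.
\end{cases}
\]
Let $(P^m, r^m)_{m \ge 1}$ be the colors given by Lemma~\ref{thm:morley}, and let $\Phi$ be the blueprint obtained from the $P^m$ by Lemma~\ref{thm:extract}.

Fix $n < \omega$, and take $H \subseteq \theta$ of cardinality $n+3$ such that each $s \in \Fin(H)$ has color $(P^{|s|}, r^{|s|})$.
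Then $D|H = \Phi^H$.
Under the order isomorphism $Q_{n+1} \cong H$, let $Q_n$ correspond to $H' \subseteq H$, and let $q_0, q_1$ correspond to $x, y$.
We have
\[
d_H u_{n+1} = e_x \ne e_y = d_H v_{n+1}, \qquad d_H b_n = d_{H'}.
\]
Thus $d_H$ is a node of level $n+1$ of $T_\Phi(M)$, with parent $d_{H'}$.
It follows that
\[
r^{n+3}(\Phi) = \rk(d_H) < \rk(d_{H'}) = r^{n+2}(\Phi).
\]
As $n$ was arbitrary, we have an infinite descending sequence of ordinals, a contradiction.
\end{proof}

We now bound the ranks in a small object.
Counting nodes by Lemma~\ref{thm:supp}(c) would give only the bound $(\mu^{\aleph_0})^+$ below.

\begin{proposition}
\label{thm:bounded}
Let $\Phi$ be degenerate, let $\mu \ge \nu^{\aleph_0}$, and let $D$ be a system on a set $Y$ with $|Y| \le \mu$.
Then every root of $T_\Phi(D_Y)$ has rank $< \mu^+$.
\end{proposition}
\begin{proof}
Fix a root $g_0$, and let $T$ consist of $g_0$ and its descendants.
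We will map $T$ to a well-founded forest with at most $\mu$ nodes.

\emph{Step 1: choosing supports.}
Let $N_n := (n+1) \times \omega$.
By recursion on $n$, we choose for each $g \in T$ of level $n$ a function and a morphism
\[
z^g : N_n \to Y, \qquad h^g : B_n \to (E^g)_{N_n}, \qquad \text{where } E^g := (z^g)^*D,
\]
such that
\begin{enumerate}
\item[(i)] $(z^g)_* h^g = g$;
\item[(ii)] if $n > 0$ and $g'$ is the parent of $g$, then $z^g$ extends $z^{g'}$, and $h^g b_{n-1} = \iota h^{g'}$.
\end{enumerate}

The root factors as $g_0 = \iota k$, with $k : B_0 \to D_Z$ and $Z \subseteq Y$ countable.
Let $z^{g_0}$ map $N_0$ onto $Z$, and let $h^{g_0}$ correspond to $k$ under the isomorphism of Remark~\ref{rmk:reindex}.

Now let $g$ have level $n > 0$ and parent $g'$.
Let $Z'$ be the range of $z^{g'}$, and let $k' : B_{n-1} \to D_{Z'}$ correspond to $h^{g'}$.
The object $D_Y$ is the $\aleph_1$-directed colimit of the $D_Z$ for countable $Z \supseteq Z'$.
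So $g = \iota k$ for some such $Z$ and some $k : B_n \to D_Z$.
The morphisms $kb_{n-1}$ and $\iota k'$ from $B_{n-1}$ to $D_Z$ both become $g'$ in $D_Y$.
Since $B_{n-1}$ is $\aleph_1$-presentable, we may enlarge $Z$, keeping it countable, so that they are equal.
Extend $z^{g'}$ to a map $z^g$ of $N_n$ onto $Z$, and let $h^g$ correspond to $k$.
Then (i) and (ii) hold.

\emph{Step 2: keeping finitely much of each support.}
Let $F_n := (n+1) \times (n+1) \subseteq N_n$.
Give each $g \in T$ of level $n$ the label
\[
\ell(g) := (E^g,\; h^g,\; z^g|F_n).
\]
There are at most $\nu^{\aleph_0}$ systems $E$ on the countable set $N_n$.
For each of them, $E_{N_n}$ is $\aleph_1$-presentable, so receives at most $\nu$ morphisms from $B_n$.
There are at most $\mu$ functions $F_n \to Y$.
Hence there are at most $\mu$ labels.

Let $\sigma(g)$ be the finite sequence of labels along the path from $g_0$ to $g$, and let $S := \{\sigma(g) \mid g \in T\}$.
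This is a forest, in which the parent of a sequence is obtained by deleting its last term.
It has at most $\mu$ nodes, and $\sigma$ takes children to children.
So if $S$ is well-founded, then $\rk(g_0) \le \rk(\sigma(g_0)) < \mu^+$, as desired.

\emph{Step 3: $S$ is well-founded.}
Suppose that $(E^n, h^n, y^n)_{n < \omega}$ is a sequence of labels all of whose nonempty finite initial segments lie in $S$.
For each $n$, the first $n+1$ terms are the labels along some path in $T$.
These paths need not extend one another.
Nevertheless, the $n$th path shows that
\begin{enumerate}
\item[(iii)] if $n > 0$, then $E^n$ extends $E^{n-1}$, $y^n$ extends $y^{n-1}$, and $h^n b_{n-1} = \iota h^{n-1}$;
\item[(iv)] $(y^n)^*D = E^n|F_n$;
\item[(v)] $y^n$ agrees with $z^{g_0}$ on $F_n \cap N_0$, and $h^0 = h^{g_0}$.
\end{enumerate}
In (iii), the morphism $\iota : (E^{n-1})_{N_{n-1}} \to (E^n)_{N_n}$ depends only on the system $E^n$, by our choice of colimits.

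By (iii), the $y^n$ have a union $z : \omega \times \omega \to Y$, and the $E^n$ have a union $E$, which is a system on $\omega \times \omega$.
Every finite subset of $\omega \times \omega$ lies in some $F_n$, so (iv) gives $z^*D = E$.
In particular $(z|N_n)^*D = E^n$, and we may define
\[
g^n := (z|N_n)_* \, h^n : B_n \longrightarrow D_Y.
\]
For $n > 0$, (iii) and Remark~\ref{rmk:reindex} give
\[
g^n b_{n-1} = (z|N_n)_* \, \iota \, h^{n-1} = (z|N_{n-1})_* \, h^{n-1} = g^{n-1}.
\]
By (v), $z|N_0 = z^{g_0}$ and $h^0 = h^{g_0}$, so $g^0 = g_0$ by (i).
Hence $g^n u_n = g_0 u_0 \ne g_0 v_0 = g^n v_n$ for all $n$.
Thus the $g^n$ form an infinite branch of $T_\Phi(D_Y)$, contrary to Remark~\ref{rmk:forest}.
\end{proof}

\subsection{$\K$ is LS-accessible}

\begin{lemma}
\label{thm:realize}
Let $\Phi$ be degenerate and unbounded.
For every cardinal $\lambda > \nu^{\aleph_0}$ and every ordinal $\alpha$ with $\lambda \le \alpha < \lambda^+$, there is an object $M'$ of size $\lambda$ such that $T_\Phi(M')$ has a root of rank $\ge \alpha$.
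\end{lemma}
\begin{proof}
Choose $M$ and a root $g_0$ of $T_\Phi(M)$ of rank $\ge \alpha$.
Starting from $g_0$, build a subforest $R$ level by level, as follows.
For each $g \in R$ and each $\beta < \alpha$ such that $g$ has a child of rank $\ge \beta$, put one such child in $R$.
Then $|R| \le \lambda$.
By induction on $\beta \le \alpha$, every $g \in R$ of rank $\ge \beta$ in $T_\Phi(M)$ also has rank $\ge \beta$ in $R$.
So $g_0$ has rank $\ge \alpha$ in $R$.

Since $\K$ is $\lambda^+$-accessible, $M$ is a $\lambda^+$-directed colimit of $\lambda^+$-presentable objects.
The forest $R$ consists of at most $\lambda$ morphisms from objects of $\A$ to $M$, and at most $\lambda$ equations relate these to their parents.
Hence all of these morphisms lift to a single term $M'$ of the colimit in such a way that the equations still hold.
A lift of a node is a node, since two morphisms which differ after composing with $M' \to M$ must already differ.
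We thus have a map $R \to T_\Phi(M')$ preserving levels and parents, so $T_\Phi(M')$ has a root of rank $\ge \alpha$.

The object $M'$ is $\lambda^+$-presentable.
Suppose it is $\theta$-presentable for a regular $\theta \le \lambda$, which we may take to be uncountable.
By Lemma~\ref{thm:supp}(b), it is a retract of some $D_Y$ with $|Y| < \lambda$.
By Remark~\ref{rmk:forest}, $T_\Phi(D_Y)$ has a root of rank $\ge \alpha \ge \lambda$.
But $\mu := |Y| + \nu^{\aleph_0}$ is less than $\lambda$, so by Proposition~\ref{thm:bounded} every such root has rank $< \mu^+ \le \lambda$.
This contradiction shows that $M'$ has size $\lambda$.
\end{proof}

\begin{theorem}
\label{thm:main}
A large $\aleph_1$-accessible category $\K$ with directed colimits has an object of size $\lambda$ for every cardinal $\lambda > \nu^{\aleph_0}$.
\end{theorem}
\begin{proof}
Let $\Phi$ be given by Proposition~\ref{thm:dichotomy}.
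If $\Phi$ is nondegenerate, then it separates $\lambda$, and Lemma~\ref{thm:em-size} applies.
Otherwise $\Phi$ is unbounded, and Lemma~\ref{thm:realize} applies with $\alpha = \lambda$.
\end{proof}

\begin{corollary}
\label{thm:few}
Suppose that for some $\lambda = \lambda^{\aleph_0} > \nu^{\aleph_0}$, the category $\K$ has at most $\lambda$ isomorphism types of objects of size $\lambda$.
Then there is a faithful functor $\Lin \to \K$ which preserves directed colimits.
\end{corollary}
\begin{proof}
Let $\Phi$ be given by Proposition~\ref{thm:dichotomy}, and suppose that it is degenerate.
If $M$ has size $\lambda$, then $T_\Phi(M)$ has at most $\nu \cdot \lambda^{\aleph_0} = \lambda$ nodes, by Lemma~\ref{thm:supp}(b) and (c).
So its ranks are bounded below $\lambda^+$.
As there are at most $\lambda$ such $M$ up to isomorphism, one bound below $\lambda^+$ works for all of them, contrary to Lemma~\ref{thm:realize}.

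So $\Phi$ is nondegenerate, and separates every nonempty linear order.
The equation $\EM(f)e_i = e_{f(i)}$ then shows that $\EM$ is faithful.
To include the empty order, use the functor $I \mapsto \EM(1+I)$.
\end{proof}

\begin{example}
\label{ex:wo}
The second alternative in Proposition~\ref{thm:dichotomy} cannot be omitted, nor can the hypothesis of Corollary~\ref{thm:few}.
Let $\mathsf{W}$ be the category of well-ordered sets, whose morphisms are the order embeddings together with the constant maps.
By \cite[4.14]{BR}, it is $\aleph_1$-accessible and has directed colimits; a chain of embeddings with ill-founded union has a single point as its colimit.
No object of $\mathsf{W}$ has a nontrivial automorphism, so there is no faithful functor $\Lin \to \mathsf{W}$.
Hence every blueprint in $\mathsf{W}$ is degenerate.
\end{example}

\section{Other indices of accessibility}
\label{sec:other}

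We return to a large $\kappa$-accessible category $\K$ with directed colimits, for an arbitrary uncountable regular $\kappa$, with $\A$ and $\nu$ as before.

\subsection{Regular sizes}

The following was known when all morphisms are monic, and for locally multipresentable categories at large regular sizes; see \cite[3.12, A.2]{LRV19}.
The proof is a variant of the chain argument in the first of these results.

\begin{proposition}
\label{thm:regular}
$\K$ has an object of size $\lambda$ for every regular $\lambda \ge \kappa$.
\end{proposition}
\begin{proof}
Take a separated system $D$ on a set $X$ with $|X| > \nu \cdot \lambda^{<\kappa}$.
Pick any $x_0 \in X$.
For $0 < \xi < \lambda$, use Lemma~\ref{thm:supp}(c) to pick $x_\xi \in X$ such that $e_{x_\xi}$ is not supported on $Y_\xi := \{x_\eta \mid \eta < \xi\}$.
Let $Y := \{x_\xi \mid \xi < \lambda\}$, so that $D_Y$ is $\lambda^+$-presentable.

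If $D_Y$ were $\lambda$-presentable, then by Lemma~\ref{thm:supp}(a) and the regularity of $\lambda$, its identity would be supported on some $Y_\xi$.
Every morphism into $D_X$ which is supported on $Y$ would then be supported on $Y_\xi$.
This fails for $e_{x_\xi}$.
\end{proof}

\subsection{Singular sizes}

The counting method of \cite{LRV19}, \cite{LRV20} gives the following.
Because $\K$ has directed colimits, no restriction on the cofinality of $\lambda$ is needed.

\begin{proposition}
\label{thm:closed}
Let $\lambda > \nu + \kappa$, and suppose that $\mu^{<\kappa} < \lambda$ for all $\mu < \lambda$.
Then $\K$ has an object of size $\lambda$.
\end{proposition}
\begin{proof}
Take a separated system $D$ on $\lambda$.
Then $D_\lambda$ is $\lambda^+$-presentable, and receives $\lambda$ distinct morphisms from some $A \in \A$.
If it were $\theta$-presentable for a regular $\theta \le \lambda$, then Lemma~\ref{thm:supp}(b) and (c) would give $|\K(A,D_\lambda)| \le \nu \cdot \mu^{<\kappa} < \lambda$ for some $\mu < \lambda$.
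\end{proof}

A partition cardinal can take the place of the arithmetic hypothesis.
Recall that $\theta \to (\kappa)^{<\omega}_\nu$ means that for every coloring of the finite subsets of $\theta$ with $\nu$ colors, there is $H \subseteq \theta$ of order type $\kappa$ on whose finite subsets the color depends only on cardinality.
This holds for every Ramsey cardinal $\theta > \nu + \kappa$; see \cite[Chapter~17]{Jech}.

\begin{proposition}
\label{thm:ramsey}
If $\theta \to (\kappa)^{<\omega}_\nu$ for some $\theta$, then $\K$ has an object of every size $\lambda \ge \kappa$.
\end{proposition}
\begin{proof}
Take a separated system $D$ on $\theta$, and color each $s \in \Fin(\theta)$ by its pattern.
By the partition relation and Lemma~\ref{thm:extract}, there are $H \subseteq \theta$ of order type $\kappa$ and a blueprint $\Phi$ with $D|H = \Phi^H$.
So $\Phi$ separates $\kappa$.
Every set of ordinals of cardinality $<\kappa$ embeds in $\kappa$, so by Remark~\ref{rmk:local}, $\Phi$ separates every nonzero ordinal.
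Now apply Lemma~\ref{thm:em-size}.
\end{proof}

\begin{corollary}
\label{thm:general}
If ESCH holds, or if there is a proper class of Ramsey cardinals, then every large accessible category with directed colimits is LS-accessible.
\end{corollary}
\begin{proof}
Under ESCH, we have $\mu^{<\kappa} \le \mu^+$ for all sufficiently large $\mu$; see \cite[\S2]{LRV20}.
So Proposition~\ref{thm:closed} applies to all sufficiently large singular $\lambda$, and Proposition~\ref{thm:regular} covers the regular ones.
Under the other hypothesis, use Proposition~\ref{thm:ramsey}.
\end{proof}

A counterexample to the question of Beke and Rosick\'y would therefore not be $\aleph_1$-accessible.
It could exist only in a universe where $\mu^{<\kappa} \ge \mu^{+\omega}$ for a proper class of $\mu$, and where there is no Ramsey cardinal above $\nu + \kappa$.
Whether such a counterexample is consistent is left open, already for $\kappa = \aleph_2$.
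Our proof of Theorem~\ref{thm:main} uses countability twice: to test a blueprint on the single order $\mathbb{Q}$, and to recover a support from finite pieces in Proposition~\ref{thm:bounded}.

\end{document}
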